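\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\1}{\mathbf{1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lip}{\operatorname{Lip}}

\begin{document}

\title{Beurling's interpolation theorem for Lipschitz functions and complemented copies of $\ell_1$ spanned by molecules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} We prove: (a) Every Lipschitz interpolating
family of pairs in a metric space has a Beurling family, with no loss
in the constant. Equivalently, molecules which are $K$-equivalent to
the unit vector basis of $\ell_1(I)$ span a $K$-complemented subspace
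of the Lipschitz-free space. (b) A family of pairs is a finite union
of interpolating families if and only if it satisfies a Carleson
condition on edge connectivities.

\section{Introduction}

Interpolating families for Lipschitz functions were introduced by
Jim\'enez-Vargas and Rueda Zoca \cite{JR25}, on the model of
interpolating sequences for bounded analytic functions
\cite[Chapter VII]{Gar07}. For background on Lipschitz functions and
Lipschitz-free spaces we refer to \cite{Wea18}.

\begin{definition}
Let $(M,d)$ be a metric space and let $\Lambda=((x_i,y_i))_{i\in I}$
be a nonempty family of pairs of points of $M$ with
$d_i:=d(x_i,y_i)>0$. The set $I$ is arbitrary, and different pairs may
have common points. Let $K\ge1$.

The family $\Lambda$ is {\it $K$-interpolating} if for every bounded
family $(a_i)_{i\in I}$ of real numbers there is a function
$f:M\to\R$ such that
\begin{equation}\label{E:Int}
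\frac{f(x_i)-f(y_i)}{d_i}=a_i\quad(i\in I),\qquad
\lip(f)\le K\sup_i|a_i|.
\end{equation}
It is {\it interpolating} if it is $K$-interpolating for some $K$.

A {\it Beurling family with constant $K$} for $\Lambda$ is a family of
functions $f_i:M\to\R$, $i\in I$, such that
\begin{equation}\label{E:Beur}
f_i(x_j)-f_i(y_j)=\begin{cases}d_j&\text{if }i=j,\\0&\text{if }i\ne j,\end{cases}
\qquad \sum_{i\in I}|f_i(u)-f_i(v)|\le Kd(u,v)
\end{equation}
for all $i,j\in I$ and $u,v\in M$.
\end{definition}

Fix a point $o\in M$. Subtracting constants, we may assume that
$f_i(o)=0$. Then $f=\sum_i a_if_i$ solves \eqref{E:Int}. A Beurling
family therefore solves all the interpolation problems at once, by a
linear formula. For bounded analytic functions on the disc, every
interpolating sequence admits such a formula. This is a classical
theorem of P.~Beurling, see \cite[Section VII.2]{Gar07}.

These notions have a meaning in Banach space theory. The {\it
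Lipschitz-free space} $\F(M)$, also called the transportation cost
space, is generated by elements $\delta_u$, $u\in M$, with
$\delta_o=0$ and $\|\delta_u-\delta_v\|=d(u,v)$. Every Lipschitz map
$g$ from $M$ into a Banach space with $g(o)=0$ extends, through
$\delta_u\mapsto g(u)$, to a linear operator on $\F(M)$ of norm
$\lip(g)$. The unit vectors $m_i=(\delta_{x_i}-\delta_{y_i})/d_i$ are
called {\it molecules}. By duality, $\Lambda$ is interpolating exactly
when $(m_i)$ is equivalent to the unit vector basis of $\ell_1(I)$. A
Beurling family exists exactly when, in addition, the closed span of
$(m_i)$ is complemented.

Beurling families are known to exist when $K=1$. Khan, Mim, and
Ostrovskii \cite{KMO20} constructed one for a minimum weight perfect
matching of a finite metric space. Ostrovska and Ostrovskii
\cite{OO24} treated infinite sequences of pairs, and their result is
applied to interpolation in \cite{JR25}. This leaves the following
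problem: {\it does every interpolating family have a Beurling family?}
Our main result gives an affirmative answer, with the best possible
constant.

\begin{theorem}\label{T:Main}
For every family $\Lambda$ and every $K\ge 1$ the following conditions
are equivalent.
\begin{itemize}
\item[{\rm(i)}] $\Lambda$ is $K$-interpolating.
\item[{\rm(ii)}] If $i_1,\dots,i_n\in I$ are distinct,
$\{u_j,v_j\}=\{x_{i_j},y_{i_j}\}$ for $1\le j\le n$, and
$u_{n+1}=u_1$, then
\begin{equation}\label{E:Cyc}
\sum_{j=1}^n d(u_j,v_j)\le K\sum_{j=1}^n d(v_j,u_{j+1}).
\end{equation}
\item[{\rm(iii)}] There is a $K$-Lipschitz map $\varphi$ from $M$ into
an $\R$-tree such that the arc $[\varphi(x_i),\varphi(y_i)]$ has
length $d_i$ for each $i$, and any two of these arcs have at most one
common point.
\item[{\rm(iv)}] $\Lambda$ has a Beurling family with constant $K$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{C:Main}
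{\rm(a)} Suppose that molecules $m_i\in\F(M)$ satisfy
$\|\sum a_im_i\|\ge K^{-1}\sum|a_i|$ for all finitely supported
$(a_i)$. Then there is a projection of norm at most $K$ from $\F(M)$
onto their closed span.

{\rm(b)} If $\Lambda$ is $K$-interpolating, then \eqref{E:Int} can be
solved for bounded data in any real or complex Banach space, with the
same constant $K$ and with $f$ depending linearly on the data.

{\rm(c)} If $\Lambda$ is $K$-interpolating, then there is a metric
$d'$ on $M$ with $d\le d'\le Kd$ and $d'(x_i,y_i)=d_i$ for all $i$,
for which $\Lambda$ is $1$-interpolating.
\end{corollary}

\begin{remark}
Part (a) is false for arbitrary vectors in place of molecules. The
space $\ell_1$ is the Lipschitz-free space over an infinite star, and
Bourgain \cite{Bou81} found an uncomplemented subspace of $\ell_1$
isomorphic to $\ell_1$.
\end{remark}

The idea of summing the indicators of odd cuts with the weights of an
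optimal dual solution is taken from \cite{KMO20}. For minimum weight
matchings, a map into a tree which preserves the matched distances was
constructed by Petrache and Z\"ust \cite{PZ14}. Both constructions
need the pairs to form an exactly optimal matching, which they need
not do when $K>1$. We join each pair by an additional edge, and
multiply the weights of all the other edges by $K$. The additional
edges then form an optimal $T$-join. This use of two kinds of edges is
familiar from Seymour's work on planar multicommodity flows
\cite{Sey81}.
\medskip

Our second result concerns finite unions of interpolating families.
In the disc, the finite unions of interpolating sequences are
described by Carleson measures. The Lipschitz counterpart is the
following.

\begin{definition}
Let $H$ be a finite multigraph whose vertices are points of $M$. Its
{\it length} is $\ell(H)=\sum_{uv\in E(H)}d(u,v)$. Denote by
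$\lambda_H(x,y)$ the largest number of edge-disjoint paths from $x$ to
$y$ in $H$; it is $0$ if $x$ or $y$ is not a vertex. Let $C\ge1$. The
family $\Lambda$ satisfies the {\it Carleson condition with constant
$C$} if for every such $H$
\begin{equation}\label{E:Carl}
\sum_{i\in I}\lambda_H(x_i,y_i)\,d_i\le C\,\ell(H).
\end{equation}
\end{definition}

\begin{theorem}\label{T:Union}
A union of $r$ families, each of which is $K$-interpolating, satisfies
the Carleson condition with constant $rK$. Conversely, a family which
satisfies the Carleson condition with constant $C$ can be partitioned
into at most $\lceil 4C\rceil$ families, each of which is
$2C$-interpolating.
\end{theorem}

This is proved in Section \ref{S:Union}. We also show there that both
bounds in the converse have the right order, and that it is not enough
to test \eqref{E:Carl} on trees.

\section{Proof of Theorem \ref{T:Main}}

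We begin with the implication (i)$\Rightarrow$(ii). Choose the data
$a_{i_j}=\pm1$ so that the solution $f$ satisfies
$f(u_j)-f(v_j)=d(u_j,v_j)$, and let the remaining data be zero. Then
\[
\sum_{j=1}^n d(u_j,v_j)=\sum_{j=1}^n\bigl(f(u_{j+1})-f(v_j)\bigr)
\le K\sum_{j=1}^n d(v_j,u_{j+1}).
\]
The implication (iv)$\Rightarrow$(i) was observed in the Introduction.

The main step is (ii)$\Rightarrow$(iii). Let $G=(V,E)$ be a finite
connected multigraph and let $T\subseteq V$ have even cardinality. A
{\it $T$-join} is a set $J\subseteq E$ such that the vertices of odd
degree in $(V,J)$ are exactly those of $T$. A set $S\subseteq V$ is
{\it $T$-odd} if $|S\cap T|$ is odd. We write $\nabla(S)$ for the set
of edges with exactly one end in $S$. If $J$ is a $T$-join and $S$ is
$T$-odd, then $|J\cap\nabla(S)|$ is odd. We use the following theorem;
see also \cite[Chapter 29]{Sch03}.

\begin{theorem}[Edmonds and Johnson \cite{EJ73}]\label{T:EJ}
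For every $w:E\to[0,\infty)$, the minimum weight of a $T$-join equals
the maximum of $\sum_S z_S$ over all families of numbers $z_S\ge0$,
indexed by the $T$-odd sets, which satisfy
\begin{equation}\label{E:Pack}
\sum_{S:\ e\in\nabla(S)}z_S\le w(e)\qquad(e\in E).
\end{equation}
\end{theorem}

A pseudometric $\rho$ satisfies the {\it four-point condition} if for
any four points $p,q,u,v$
\[
\rho(p,q)+\rho(u,v)\le\max\{\rho(p,u)+\rho(q,v),\ \rho(p,v)+\rho(q,u)\}.
\]

\begin{lemma}\label{L:Finite}
Suppose that {\rm(ii)} holds. Let $F\subseteq I$ be finite and
nonempty, and let $V\subseteq M$ be a finite set containing $x_i$ and
$y_i$ for all $i\in F$. Then there is a pseudometric $\rho$ on $V$ with
the following properties:
\begin{enumerate}
\item $\rho(u,v)\le Kd(u,v)$ for all $u,v\in V$;
\item $\rho(x_i,y_i)=d_i$ for all $i\in F$;
\item $\rho(x_i,x_j)+\rho(y_i,y_j)=\rho(x_i,y_j)+\rho(y_i,x_j)$ for all
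distinct $i,j\in F$;
\item $\rho$ satisfies the four-point condition.
\end{enumerate}
\end{lemma}

\begin{proof}
Form a multigraph $G$ on $V$ as follows. Join any two distinct points
$u,v$ by a {\it blue} edge of weight $Kd(u,v)$. For each $i\in F$ add a
{\it red} edge $e_i$ of weight $d_i$ between $x_i$ and $y_i$. Let $J$
be the set of red edges, and let $T$ be the set of vertices of odd
degree in $(V,J)$.

We claim that $J$ is a $T$-join of minimum weight. Consider a cycle of
$G$, possibly formed by two parallel edges, which contains a red edge.
List its red edges as $u_1v_1,\dots,u_nv_n$, in the order and direction
in which the cycle traverses them. Between $v_j$ and $u_{j+1}$ the
cycle follows a blue path, possibly with no edges. By the triangle
inequality this path has weight at least $Kd(v_j,u_{j+1})$. So
\eqref{E:Cyc} shows that on every cycle the red weight is at most the
blue weight. Now let $J'$ be another $T$-join. The symmetric difference
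$J\triangle J'$ is an edge-disjoint union of cycles. Its red edges form
$J\setminus J'$ and its blue edges form $J'\setminus J$. Hence
$w(J\setminus J')\le w(J'\setminus J)$, which proves the claim.

By Theorem \ref{T:EJ} there is a solution $z$ of \eqref{E:Pack} with
$\sum z_S=w(J)$. For any such solution
\[
w(J)\ge\sum_{e\in J}\ \sum_{S:\ e\in\nabla(S)}z_S
=\sum_S|J\cap\nabla(S)|\,z_S\ge\sum_Sz_S=w(J).
\]
Both inequalities are therefore equalities, and we obtain:
\begin{itemize}
\item[(A)] equality holds in \eqref{E:Pack} for every red edge;
\item[(B)] if $z_S>0$, then $\nabla(S)$ contains exactly one red edge.
\end{itemize}

Next we apply the standard uncrossing argument. Fix $v_0\in V$. The
complement of a $T$-odd set is $T$-odd and gives the same cut, so we
may restrict attention to solutions supported on sets not containing
$v_0$. Among those with $\sum z_S=w(J)$, choose one which minimizes
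\[
\Phi(z)=\sum_S z_S\,|S|\,|V\setminus S|.
\]
Suppose that $z_S,z_{S'}>0$, that $S\cap S'\ne\emptyset$, and that
neither set contains the other. If $S\cap S'$ is $T$-odd, then so is
$S\cup S'$, and we put $(R,R')=(S\cap S',S\cup S')$. Otherwise
$(R,R')=(S\setminus S',S'\setminus S)$ is a pair of $T$-odd sets.

In either case, any two points of $V$ are separated by at most as many
of the sets $R,R'$ as of the sets $S,S'$. For some two points the
inequality is strict. In the first case take a point of $S\setminus S'$
and a point of $S'\setminus S$; in the second, take $v_0$ and a point
of $S\cap S'$. Subtract $\min\{z_S,z_{S'}\}$ from $z_S$ and $z_{S'}$
and add it to $z_R$ and $z_{R'}$. This preserves \eqref{E:Pack} and
$\sum z_S$, and it decreases $\Phi$, a contradiction. Thus:
\begin{itemize}
\item[(C)] any two sets in the support of $z$ are disjoint or nested.
\end{itemize}

Define
\[
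\rho(u,v)=\sum_S z_S\,|\1_S(u)-\1_S(v)|.
\]
Property 1 is \eqref{E:Pack} for the blue edges, and property 2 is (A).
Since $|\1_S(u)-\1_S(v)|=(\1_S(u)-\1_S(v))^2$, the left side in
property 3 minus the right side equals
\[
-2\sum_S z_S\bigl(\1_S(x_i)-\1_S(y_i)\bigr)\bigl(\1_S(x_j)-\1_S(y_j)\bigr).
\]
By (B), every term of this sum is zero.

For property 4, consider the three sums in the four-point condition. A
set $S$ containing none, one, three or all of the four points
contributes equally to the three sums. A set containing two of them
contributes $0$ to one sum and $2z_S$ to each of the other two. By (C),
all sets of the latter kind split the four points into the same two
pairs. Hence two of the sums are equal and the third does not exceed
them.
\end{proof}

To pass to the whole space, consider the compact product
\[
\prod_{(u,v)\in M\times M}[0,Kd(u,v)].
\]
Each instance of the pseudometric axioms, or of properties 2--4 with
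$F=I$ and $V=M$, defines a closed subset of this product and involves
only finitely many points. By Lemma \ref{L:Finite}, any finitely many
of these subsets have a common element: take $F$ and $V$ large enough
and extend $\rho$ by zero. So there is a pseudometric $\rho$ on $M$
with properties 1--4 for $F=I$.

A metric space with the four-point condition embeds isometrically into
an $\R$-tree, see \cite{Dre84}. Apply this to the metric quotient of
$(M,\rho)$. We obtain an $\R$-tree $(Y,\sigma)$ and a map
$\varphi:M\to Y$ with $\sigma(\varphi(u),\varphi(v))=\rho(u,v)$. By
property 1 it is $K$-Lipschitz. By property 2 the arc
$A_i=[\varphi(x_i),\varphi(y_i)]$ has length $d_i$.

We need one elementary fact about an arc $[p,q]$ in an $\R$-tree. Put
\[
h_{p,q}(s)=\tfrac12\bigl(\sigma(s,q)-\sigma(s,p)\bigr).
\]
Up to an additive constant, $h_{p,q}(s)$ is the distance from $q$ to
the point of $[p,q]$ nearest to $s$. When $s$ runs along an arc, this
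nearest point moves, monotonically and at unit speed, only while $s$
lies in $[p,q]$. Consequently
\begin{equation}\label{E:Overlap}
|h_{p,q}(s)-h_{p,q}(t)|=\text{length of }[s,t]\cap[p,q],
\end{equation}
where the empty set has length zero. Take $[p,q]=A_i$ and $[s,t]=A_j$
with $i\ne j$. Property 3 says that the left side of \eqref{E:Overlap}
vanishes, so $A_i\cap A_j$ has at most one point. This proves (iii).
\medskip

It remains to prove (iii)$\Rightarrow$(iv). Let $A_i$ be the arcs in
(iii), and set $f_i=h_{\varphi(x_i),\varphi(y_i)}\circ\varphi$. Then
$f_i(x_i)-f_i(y_i)=d_i$. By \eqref{E:Overlap}, $f_i(x_j)=f_i(y_j)$ for
$j\ne i$. For $u,v\in M$ the nonempty sets
$A_i\cap[\varphi(u),\varphi(v)]$ are subarcs of
$[\varphi(u),\varphi(v)]$, any two of which have at most one common
point. By \eqref{E:Overlap} again,
\[
\sum_{i\in I}|f_i(u)-f_i(v)|\le\sigma(\varphi(u),\varphi(v))\le Kd(u,v).
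\]
This completes the proof of Theorem \ref{T:Main}.

\begin{proof}[Proof of Corollary \ref{C:Main}]
(a) In the notation of (ii), the hypothesis gives
\[
\frac1K\sum_j d(u_j,v_j)\le\Bigl\|\sum_j(\delta_{u_j}-\delta_{v_j})\Bigr\|
=\Bigl\|\sum_j(\delta_{u_{j+1}}-\delta_{v_j})\Bigr\|
\le\sum_j d(v_j,u_{j+1}).
\]
So there is a Beurling family $(f_i)$ with constant $K$, normalized by
$f_i(o)=0$. The map $u\mapsto(f_i(u))_{i\in I}$ is $K$-Lipschitz from
$M$ to $\ell_1(I)$. It extends to an operator $Q:\F(M)\to\ell_1(I)$
with $\|Q\|\le K$, which takes $m_i$ to the $i$th unit vector. The
operator $U:\ell_1(I)\to\F(M)$ taking the $i$th unit vector to $m_i$
has norm $1$. Then $UQ$ is the required projection.

(b) The series $f(u)=\sum_i f_i(u)a_i$ converges absolutely. By
\eqref{E:Beur} it solves the problem, with
$\lip(f)\le K\sup_i\|a_i\|$.

(c) Put $d'(u,v)=\max\{d(u,v),\sigma(\varphi(u),\varphi(v))\}$. Then
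$\varphi$ is $1$-Lipschitz for $d'$, so (iii) holds in $(M,d')$ with
constant $1$.
\end{proof}

\section{Finite unions of interpolating families}\label{S:Union}

The first statement of Theorem \ref{T:Union} follows from Theorem
\ref{T:Main}. Let $\Lambda$ be $K$-interpolating, and let $(f_i)$ be a
Beurling family with constant $K$. The variation of $f_i$ along a path
from $x_i$ to $y_i$ is at least $d_i$. Therefore
\[
\sum_i\lambda_H(x_i,y_i)\,d_i\le\sum_i\sum_{uv\in E(H)}|f_i(u)-f_i(v)|
\le K\ell(H).
\]
For a union of $r$ families we add $r$ such inequalities.

For the converse we use two lemmas.

\begin{lemma}\label{L:Carl}
Let $\Lambda$ satisfy the Carleson condition with constant $C$. Let
$F\subseteq I$ be finite and put $V=\{x_i,y_i:i\in F\}$. Then there are
functions $g_i:V\to\R$, $i\in F$, such that
\[
g_i(x_i)-g_i(y_i)=d_i,\qquad
\sum_{i\in F}|g_i(u)-g_i(v)|\le Cd(u,v)\quad(u,v\in V).
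\]
\end{lemma}

\begin{proof}
Let $\mathcal S_i$ consist of the subsets of $V$ which contain $x_i$
and do not contain $y_i$. Consider numbers $z_{i,S}\ge0$, for $i\in F$
and $S\in\mathcal S_i$, with $\sum_Sz_{i,S}=d_i$ for each $i$. To them
we associate the vector with coordinates
\[
p_{uv}=\sum_{i,S}z_{i,S}\,|\1_S(u)-\1_S(v)|,
\]
indexed by the two-point subsets of $V$. These vectors form a compact
convex set $P$. If some $p\in P$ satisfies $p_{uv}\le Cd(u,v)$ for all
$u,v$, then the functions $g_i=\sum_Sz_{i,S}\1_S$ are as required.

Otherwise the separation theorem gives numbers $h_{uv}\ge0$ with
\[
C\sum_{uv}h_{uv}\,d(u,v)<\min_{p\in P}\sum_{uv}h_{uv}\,p_{uv}
=\sum_{i\in F}d_i\min_{S\in\mathcal S_i}\ \sum_{u\in S,\ v\notin S}h_{uv}.
\]
By continuity and homogeneity we may assume that the $h_{uv}$ are
integers. Let $H$ have $h_{uv}$ edges between $u$ and $v$. By Menger's
theorem the last minimum equals $\lambda_H(x_i,y_i)$. This contradicts
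\eqref{E:Carl}.
\end{proof}

The next lemma is known from the theory of majority colourings of
digraphs, see \cite{GKP17,KS18}. We include the short proof.

\begin{lemma}\label{L:Pave}
Let $(b_{ij})_{i,j\in F}$ be a finite matrix with nonnegative entries,
zero diagonal, and $\sum_ib_{ij}<C$ for every $j$. For every $r\ge1$
there is a colouring $c:F\to\{1,\dots,r\}$ such that
\[
\sum_{i:\ c(i)=c(j)}b_{ij}\le\frac{2C}r\qquad(j\in F).
\]
\end{lemma}

\begin{proof}
We may assume that $|F|\ge2$. After increasing the entries, we may also
assume that all off-diagonal entries are positive and that all column
sums equal $C$. By the Perron--Frobenius theorem there are $p_j>0$ with
$\sum_ib_{ji}p_i=Cp_j$ for every $j$. The symmetric weights
$s_{ij}=b_{ij}p_j+b_{ji}p_i$ then satisfy $\sum_is_{ij}=2Cp_j$.

Choose $c$ to minimize the total weight of the monochromatic pairs.
Recolouring a single index $j$ cannot decrease this total. Hence
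\[
p_j\sum_{i:\ c(i)=c(j)}b_{ij}\le\sum_{i:\ c(i)=c(j)}s_{ij}
\le\frac{2Cp_j}r.\qedhere
\]
\end{proof}

Now assume \eqref{E:Carl} and put $r=\lceil4C\rceil$. For a finite set
$F\subseteq I$ take the functions $g_i$ of Lemma \ref{L:Carl}, and let
\[
\alpha_{ij}=\frac{g_i(x_j)-g_i(y_j)}{d_j}.
\]
Then $\alpha_{jj}=1$ and $\sum_{i\ne j}|\alpha_{ij}|\le C-1$. By Lemma
\ref{L:Pave} we can partition $F$ into at most $r$ classes so that, in
each class $F'$,
\[
\sum_{i\in F',\ i\ne j}|\alpha_{ij}|\le\frac12\qquad(j\in F').
\]
The operator $a\mapsto(\sum_{i\in F'}a_i\alpha_{ij})_{j\in F'}$ on
$\ell_\infty(F')$ is within $1/2$ of the identity, so its inverse has
norm at most $2$. The function $\sum_{i\in F'}a_ig_i$ is
$C\|a\|_\infty$-Lipschitz on $V$. Thus the pairs indexed by $F'$ are
$2C$-interpolating in $V$, and so they satisfy condition (ii) of
Theorem \ref{T:Main} with $K=2C$.

Every instance of \eqref{E:Cyc} involves finitely many indices. By the
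compactness of $\{1,\dots,r\}^I$, the whole set $I$ has a colouring
with $r$ colours in which each class satisfies (ii) with $K=2C$. By
Theorem \ref{T:Main} each class is $2C$-interpolating. This proves
Theorem \ref{T:Union}.

\begin{example}[The orders of the bounds are optimal]
Let $C$ be a positive integer. There is a family with Carleson constant
$C$ which cannot be partitioned into fewer than $C$ interpolating
families. There is also one which cannot be partitioned into finitely
many $K$-interpolating families for any $K<C$.
\end{example}

For the first, repeat one pair $C$ times. For the second, take distinct
points $x_i,y_i$, $i\in\mathbb N$, with $d(x_i,y_j)=1$ for all $i,j$
and $d(x_i,x_j)=d(y_i,y_j)=1/C$ for $i\ne j$. Inequality \eqref{E:Cyc}
holds with $K=C$, so the Carleson condition holds with constant $C$.
Any two of the pairs violate \eqref{E:Cyc} if $K<C$.
\medskip

If $H$ is a tree, then \eqref{E:Carl} only says that the pairs with
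both points on $H$ have total length at most $C\ell(H)$. One might
expect this simpler condition to be sufficient. The diamond graphs show
that it is not.

\begin{example}[Trees do not suffice]
There is a family of pairs which satisfies \eqref{E:Carl} with $C=2$
for all trees $H$, and which is not a finite union of interpolating
families.
\end{example}Let $D_0$ be an edge of length $1$. To obtain $D_{n+1}$ from $D_n$,
replace each edge $st$ by a cycle $s,a,t,b$ whose edges have half the
length. The graph which grows from an edge $st$ is called a {\it copy}
with {\it poles} $s,t$ and {\it midpoints} $a,b$. It is the union of
four smaller copies, and $d(a,b)=d(s,t)$ in the shortest path metric.
Let $M$ be the increasing union of the vertex sets of the graphs $D_n$,
and let $\Lambda$ consist of all pairs of midpoints.

Take $H=D_n$, so that $\ell(H)=2^n$. For $1\le j\le n$, the $j$th step
creates $4^{j-1}$ pairs of midpoints, each at distance $2^{1-j}$. Each
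of these pairs is joined by $2^{n-j+1}$ edge-disjoint paths in $D_n$,
half of them through each pole. So the left side of \eqref{E:Carl} is
at least $n2^n$. By Theorem \ref{T:Union}, $\Lambda$ is not a finite
union of interpolating families.

Now let $H$ be a tree. Replacing its edges by shortest paths, we get a
connected subgraph $\Gamma$ of some $D_n$ which contains the vertices
of $H$ and has $\ell(\Gamma)\le\ell(H)$. Write $W(\Gamma)$ for the
total length of the pairs with both points in $\Gamma$. It suffices to
show that $W(\Gamma)\le2\ell(\Gamma)$.

We first prove the following statement by induction on the size of a
copy $Q$ in $D_n$. Let the poles of $Q$ be at distance $L$, and let
$\Gamma$ be a subgraph of $Q$, every component of which contains a
pole. Put $\chi=1$ if $\Gamma$ joins the poles and $\chi=0$ otherwise.
Then
\begin{equation}\label{E:Diam}
W(\Gamma)\le2\bigl(\ell(\Gamma)-L\chi\bigr).
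\end{equation}
This is clear if $Q$ is an edge. Otherwise the parts of $\Gamma$ in the
four smaller copies satisfy the same hypothesis. Let $c$ be the number
of these parts which join their own poles. Put $\varepsilon=1$ if
$\Gamma$ contains both midpoints of $Q$, and $\varepsilon=0$ otherwise.
The induction hypothesis gives
$W(\Gamma)\le2\ell(\Gamma)-cL+\varepsilon L$.

It remains to check that $c\ge2\chi+\varepsilon$. A path between the
poles crosses two of the smaller copies and contains only one midpoint.
Each midpoint in $\Gamma$ is joined to a pole across a smaller copy
adjacent to it. This gives the inequality, and so proves
\eqref{E:Diam}.

Finally, let $\Gamma$ be connected, and let $Q$ be a smallest copy
containing it. If $\Gamma$ contains a pole of $Q$, apply
\eqref{E:Diam}. Otherwise $\Gamma$ contains exactly one midpoint of $Q$
and lies in the two smaller copies which meet there, and we apply
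\eqref{E:Diam} to each of them. In both cases
$W(\Gamma)\le2\ell(\Gamma)$.

\end{document}
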